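\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\cA}{{\cal A}}
\newcommand{\e}{\epsilon}

\begin{document}

\begin{center}
{\LARGE Random Matrix Solution of Polymer Collapse\\[2mm] at Finite Concentration}\\
\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dalley's two-matrix model of self-attracting polymers on a dynamical planar lattice is solved at every concentration, for every chain length $L\geq 2$ and contact coupling $0<c<1$. The equation of state is found explicitly. There is exactly one line of first-order demixing transitions, and it ends at an explicit critical point $c_L$. A single chain is shown to collapse at $c=1/\sqrt3$, not at the value $\sqrt2-1$ reported earlier, and its asymptotic partition function is derived at all temperatures. The demixing point approaches the collapse point as $L^{-1/3}$, and the scaling forms of the osmotic pressure and coexistence curve are given in terms of Airy functions. Under the KPZ relation the collapse exponents become those of the Duplantier--Saleur $\Theta$-point.
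\end{abstract}

\section{Introduction}

When a solution of long chain molecules is cooled, each chain contracts and the solution separates into a dilute and a concentrated phase. The two effects are expected to meet at the $\Theta$-point as the chain length $L$ grows. In Flory--Huggins theory both the critical concentration and the distance of the critical temperature from $\Theta$ fall as $L^{-1/2}$ \cite{flory}, but this mean-field theory is unreliable in two dimensions.

Dalley \cite{dalley}, extending work of Duplantier and Kostov \cite{dk}, represented chains with contact attraction on a dynamical random lattice by a two-matrix model. Expanding about special values of the coupling $c$, he concluded that a single chain has a third-order collapse at $c=\sqrt2-1$, outside the universality class of the $\Theta$-point of Duplantier and Saleur \cite{ds}. For the exponent in the partition function $L^a{\rm e}^{bL}$ he found $a=-5/2$, $-3/2$ and $-1$ above, at and just below the transition. He left the problem of many interacting chains open. Here that problem is solved, and the single-chain results are completed and corrected.

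The planar equations of the two-matrix model are known for any polynomial potentials \cite{eynard,bertola,bij}, as are the types of critical point they can have \cite{dkk}. The difficulty is to decide which of their singularities governs the thermodynamic limit. For $L=2$ the model is the Ising model in a magnetic field, solved by Boulatov and Kazakov \cite{bk} and treated rigorously in refs.\ \cite{tokka}. For $L>2$ no spin-reversal symmetry locates the transition, and to the author's knowledge the phase diagram has not been found. The mechanism acting on a single chain is known in other settings. It is a boundary transition of the kind noted in ref.\ \cite{pzj}, or an edge transition in a free convolution with the semicircle law \cite{free}, with coalescing saddles as in ref.\ \cite{bfss}.

The paper is arranged as follows. Section 2 defines the model and section 3 recalls its planar solution. Section 4 shows that one chain collapses at $c_\Theta=1/\sqrt3$. The transition is indeed of third order, but $a=-5/2$ for all $c>c_\Theta$, $a=-5/3$ at $c_\Theta$, and $a=-3/2$ for all $c<c_\Theta$. Section 5 contains the main result, the equation of state and phase diagram for every $L\geq2$. The solution demixes if and only if $c<c_L$, where
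\begin{equation}
c_L^2=\frac{Q_{L-2}^2}{Q_{L-1}(4Q_{L-2}-Q_{L-3})}\ ,\qquad
\sum_k Q_kX^k=\Big(1+2X-\frac{X^2}{3}\Big)^{2L-2}, \label{cL}
\end{equation}
and the critical exponents are $\beta=1/2$, $\gamma=2$, $\delta=5$. Section 6 shows that $c_\Theta-c_L$ and the critical concentration both fall as $L^{-1/3}$, and gives the scaling equation of state. In section 7 the collapse exponents are translated to the regular lattice. That section alone uses unproved scaling hypotheses. Section 8 concludes, and an Appendix contains a calculation needed in section 5.

\section{Polymer Model.}

A configuration is a connected planar map whose faces are $A$ squares and $n$ holes of perimeter $2L$. Each hole is sewn up, in one of $L$ ways, into a chain of $L$ steps. An edge between a square and a hole is a polymer--lattice bond and has weight $c={\rm e}^{-1/T}$. All other edges have weight one. Every planar pattern of contacts between sides of holes is allowed, as it is in the matrix integral of ref.\ \cite{dalley}.

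By Euler's relation the number of vertices before sewing is $V=2+A+(L-1)n$. This will serve as the volume, so that a square is a solvent molecule of size one and a chain has size $L-1$. With $n_{pl}$ the number of polymer--lattice bonds, put
\begin{equation}
F=\sum_{\rm maps}\frac{c^{\,n_{pl}}\,g^A\,(L\Gamma)^n\,t^V}{|{\rm Aut}|}=\sum_V {\cal Z}_V\,t^V .
\end{equation}
The radius of convergence $t_c$ is positive, since the number of planar maps grows only exponentially. As $F/t^2$ depends only on $gt$ and $\Gamma t^{L-1}$, nothing is lost at finite concentration by taking $g=1/12$, for which the pure solvent has $t_c=1$. The osmotic pressure, in units of $T$, and the polymer volume fraction are then\footnote{The limit exists by Fekete's lemma. Slitting the root edges of two rooted maps and gluing along the slits is injective for given sizes, adds the values of $V-2$, and costs at most a factor $c^2$.}
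\begin{equation}
\Pi=\lim_{V\to\infty}\frac{\log{\cal Z}_V}{V}=-\log t_c\ ,\qquad
\varphi=(L-1)\,\Gamma\frac{d\Pi}{d\Gamma}\ .
\end{equation}
The abbreviations
\begin{equation}
s^2=1-c^2\ ,\qquad y_0=\frac{s^2}{2c^2}\ ,\qquad \e=(3L)^{-1/3}
\end{equation}
are used throughout. The symbol $[z^k]$ extracts a coefficient, $[\ \cdot\ ]_-$ keeps the negative powers, and $\sim$ means that a ratio tends to one.

\section{Matrix Model.}

$F$ is the planar free energy of the formal integral over $N\times N$ hermitian matrices
\begin{equation}
\int{\cal D}\phi\,{\cal D}\psi\ \exp\left(-\frac Nt\Tr\left[\frac{\phi^2+\psi^2-2c\phi\psi}{2s^2}-\frac g4\phi^4-\frac\Gamma2\psi^{2L}\right]\right),
\end{equation}
which is that of ref.\ \cite{dalley} after a rescaling. Let $W_k$ be the planar limit of $(t/N)\langle\Tr\psi^k\rangle$, so $W_0=t$. The following known result \cite{eynard,bertola} is the starting point. There are odd Laurent polynomials
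\[
\Phi=z+(\hbox{negative powers of }z)\ ,\qquad \Psi=\frac fz+f_1z-\frac{s^2g}{c}z^3 ,
\]
whose coefficients are formal series in $t$ with $f=ct+O(t^2)$ and $f_1=1/c+O(t)$, such that
\begin{align}
c\Psi&=\Phi-s^2g\Phi^3-s^2t/\Phi+O(z^{-3}) &&(z\to\infty), \label{I}\\
c\Phi&=\Psi-s^2L\Gamma\Psi^{2L-1}-s^2t/\Psi+O(z^{3}) &&(z\to0), \label{II}
\end{align}
and
\begin{equation}
\partial_t^2F=\log\frac{f}{ct}\ ,\qquad W_k=\frac c{s^2}\Res_{z=0}\Psi^k\Phi\,d\Psi\ . \label{obs}
\end{equation}
The negative powers in (\ref{II}) give $\Phi$ in terms of $\Psi$. The coefficients of $z$ in (\ref{I}) and (\ref{II}) are then two equations for $f$ and $f_1$. The coefficient of $z^{-1}$ in (\ref{I}) follows from them, because $\Res d(\Phi\Psi)=0$.

Any solution of the linearised equations at fixed $c$ and $g$ satisfies the standard identity
\begin{equation}
\frac c{s^2}\,z\,(\delta\Phi\,\Psi'-\delta\Psi\,\Phi')=\delta t-\frac{\delta\Gamma}{2}\,z\frac{d}{dz}[\Psi^{2L}]_-\ . \label{var}
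\end{equation}
Indeed the left side is a Laurent polynomial. By (\ref{I}) it is bounded at infinity, and by (\ref{II}) it equals $-(L\,\delta\Gamma\,\Psi^{2L-1}+\delta t/\Psi)z\Psi'+O(z^2)$ at the origin. A parameter-dependent rescaling of $z$ leaves it unchanged. For $f,g>0$ there are two consequences.
\begin{itemize}
\item[(a)] Where a solution is differentiable in $t$, the functions $\Phi'$ and $\Psi'$ have no common zero.
\item[(b)] Where they have no common zero, the solution is locally unique and analytic in $t$. For a null vector of the Jacobian would give $\delta\Phi\,\Psi'=\delta\Psi\,\Phi'$. The quadratic $z\,\delta\Psi=\delta f+\delta f_1z^2$ would then vanish at the four zeros of $\Psi'$, and hence identically.
\end{itemize}

By (\ref{obs}), $f$ has non-negative coefficients and radius of convergence $t_c$. Equations (\ref{obs}) and (\ref{var}) give $\partial_tW_k=[z^0]\Psi^k$, so $2ff_1=\partial_tW_2$. The series $W_2$ converges for $t<t_c$, since closing its distinguished digon gives a rooted configuration of no smaller weight. Thus $f$ and $f_1$ are positive and analytic for $0<t<t_c$.

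It will be convenient to bring $\Psi$ to the normal form
\begin{equation}
P_y(\zeta)=\frac1\zeta+(1+y)\zeta-\frac y3\zeta^3\ ,\qquad
P_y'(\zeta)=-\frac{(1-\zeta^2)(1-y\zeta^2)}{\zeta^2}\ . \label{P}
\end{equation}
The critical values at $\zeta=1$ and $\zeta=y^{-1/2}$ are
\begin{equation}
\chi_1=\frac23(3+y)\ ,\qquad \chi_2=\frac{2(1+3y)}{3\sqrt y}\ ,\qquad
\frac{\chi_1}{\chi_2}=1-\frac{(1-\sqrt y)^3}{1+3y}\ . \label{chi}
\end{equation}
One also has $P_y(\zeta/\sqrt y)=\sqrt y\,P_{1/y}(\zeta)$ and
\begin{equation}
|P_y({\rm e}^{i\vartheta})|^2=\chi_1^2-\frac43(3+y)(1-y)\sin^2\vartheta-\frac{16}{3}y\sin^4\vartheta\ . \label{circle}
\end{equation}

\section{Single Polymer Collapse.}

The partition function of one chain is $Z_1=W_{2L}$ at $\Gamma=0$, $t=1$. Let $u=\sqrt{1-12g}\geq0$. Equations (\ref{I}) and (\ref{II}) give $\Phi=z+r/z$, $f=cr$ and $cf_1=1-3s^2gr$, where $r=1+3gr^2=2/(1+u)$. Setting $z=\sqrt r\,\zeta$ and integrating (\ref{obs}) by parts,
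\begin{equation}
Z_1=\frac{(2c^2)^L}{y_0(2L+1)\sqrt{1+u}}\oint\frac{d\zeta}{2\pi i\zeta}\,(\zeta^{-1}-\zeta)\,\Xi^{2L+1},\quad
\Xi=\frac{P_{y_0}(\zeta)+y_0u(\zeta+\zeta^3/3)}{\sqrt{1+u}}\ . \label{Z1}
\end{equation}
The integrand is even, so saddles come in pairs which contribute equally. At $u=0$ they lie at $\zeta^2=1$ and $\zeta^2=1/y_0$. The corresponding growth constants are
\begin{equation}
{\rm e}^{b_+}=2c^2\chi_1^2=\frac{2(1+5c^2)^2}{9c^2}\ ,\qquad
{\rm e}^{b_-}=2c^2\chi_2^2=\frac{4(3-c^2)^2}{9(1-c^2)}\ .
\end{equation}
The saddles collide at $y_0=1$, that is at $c=c_\Theta=1/\sqrt3$.

\medskip\noindent{\bf Above the Collapse Point}\\
Let $c>c_\Theta$, so $y_0<1$, and keep $uL$ bounded. By (\ref{circle}) the unit circle is a contour on which $|P_{y_0}|$ has non-degenerate maxima at $\pm1$ and is smaller elsewhere. With $\zeta={\rm e}^{-p}$,
\[
\log\frac{\Xi}{\chi_1}=\frac\lambda2(p^2-u)+\frac{y_0}{\chi_1}\Big(\frac43p^3-2up\Big)+O(u^2+|p|^4)\ ,\qquad
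\lambda=\frac{3(3c^2-1)}{1+5c^2}\ .
\]
The factor $\zeta^{-1}-\zeta=2\sinh p$ is odd, so the leading contribution is of first order in the odd terms. The two Gaussians have total mass $(\pi\lambda L)^{-1/2}$, with $\langle p^2\rangle=-1/(2\lambda L)$ and $\langle p^4\rangle=3\langle p^2\rangle^2$. Hence
\begin{equation}
Z_1\sim\frac{2}{\sqrt\pi}\,(\lambda L)^{-5/2}\,(1+\lambda uL)\,{\rm e}^{-\lambda uL}\,{\rm e}^{b_+L}\ . \label{high}
\end{equation}

\medskip\noindent{\bf Below the Collapse Point}\\
Let $c<c_\Theta$ and keep $u^2L$ bounded. Equation (\ref{circle}) for $P_{1/y_0}$ shows that the appropriate contour is now $|\zeta|=y_0^{-1/2}$. With $\zeta=y_0^{-1/2}{\rm e}^{-p}$,
\[
\log\frac{\Xi}{\chi_2}=\frac{u^2}{8}+\frac{3\,[(y_0-1)p^2-(1+y_0)up]}{2(1+3y_0)}+O(u^3+|p|^3)\ .
\]
The prefactor does not vanish at this saddle, and the Gaussian integral gives
\begin{equation}
Z_1\sim\frac{(1-3c^2)^{1/2}(1-c^2/3)^{3/2}}{\sqrt\pi\,s^4}\,L^{-3/2}\,{\rm e}^{-\bar\lambda u^2L}\,{\rm e}^{b_-L},\qquad
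\bar\lambda=\frac{4c^2}{(1-3c^2)(3-c^2)}\ . \label{low}
\end{equation}

\medskip\noindent{\bf The Collapse Window}\\
Put
\begin{equation}
c^{-2}=3-8\tau\e\ ,\qquad\hbox{equivalently}\qquad y_0=1-4\tau\e\ , \label{tau}
\end{equation}
and $u=2m\e^2$, with $\tau$ and $m$ bounded. For $\zeta={\rm e}^{-p}$ one has $\log(3P_1/8)=p^3/2-3p^4/8+O(p^5)$. Its real part is negative on small arcs $|p|=p_0$, $\pi/3\leq|\arg p|\leq\pi/2$. Use these arcs to leave the unit circle, pass through $\zeta=1$ along the rays $\arg p=\pm\pi/3$, and do likewise at $\zeta=-1$. By (\ref{circle}) only the rays matter, up to exponentially small terms. On them, with $p=\e k$,
\[
(2L+1)\log\frac{\Xi}{\chi_1}\ \longrightarrow\ \frac{k^3}{3}+\tau k^2-mk-2\tau m\ ,
\]
and the real part of the left side is at most ${\rm const}-|k|^3/6$. Dominated convergence and the shift $k\to k-\tau$ give
\begin{equation}
Z_1\sim-16\,\e^5\,{\rm e}^{2\tau^3/3-\tau m}\left[\Ai'(\tau^2+m)+\tau\Ai(\tau^2+m)\right]{\rm e}^{b_+L}\ . \label{window}
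\end{equation}

\medskip
Equations (\ref{high}), (\ref{window}) and (\ref{low}) establish $a=-5/2$, $-5/3$ and $-3/2$. The free energy per step is $b_+$ above $c_\Theta$ and $b_-$ below it. By (\ref{chi}) their difference has a triple zero, so the transition is of third order. Since $Z_1(u)/Z_1(0)=\langle(1-u^2)^A\rangle$, the same formulae show that the area scales as $L^2$, $L^{4/3}$ and $L$ in the three cases. In the last case $A/L\to\bar\lambda$ in probability.

The expansions $\lambda=1-\frac43(1-c)+\cdots$ and ${\rm e}^{b_-L}=4^L(1+c^2L/3+\cdots)$ agree with the high- and low-temperature series of ref.\ \cite{dalley}. The disagreement over the collapse point has a simple origin. In the Fourier variable $p$ of that paper the saddles are at ${\rm e}^{2ip}=1/c$ and ${\rm e}^{2ip}=2c/(1-c^2)$. The condition $a_2=0$ used there says that a saddle lies at $p=0$, which happens at $c=1$ and $c=\sqrt2-1$. The contour can be moved freely, however, and (\ref{low}) shows that nothing singular occurs at $\sqrt2-1$.

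\section{Finite Concentration.}

From now on $g=1/12$ and $\Gamma>0$.

\medskip\noindent{\bf Parametrisation}\\
For $y\geq0$ and $P=P_y$ define
\begin{gather}
e_k=(2k+1)[\zeta^{-2k-1}]P^{2L-1},\qquad q_k=(2L-1)[\zeta^{-2k}]P^{2L-2},\nonumber\\
E(x)=\sum_{k=0}^{L-1}e_kx^{k+1},\qquad G(x)=\sum_{k=1}^{L}k\,x^k\,[\zeta^{-2k}]P^{2L}. \label{defs}
\end{gather}
Although $P$ has a negative coefficient, these quantities are positive. To see this, let $\zeta(X)=X+a_3X^3+\cdots$ invert $X=1/P(\zeta)$. By (\ref{P}),
\[
X^2\frac{d\zeta}{dX}=\frac{\zeta^2}{(1-\zeta^2)(1-y\zeta^2)}\ .
\]
For odd $k\geq3$ the coefficient of $X^{k+1}$ gives $(k-2)a_k$ as a polynomial in $y$ and the earlier $a_j$ with non-negative coefficients, and $a_k>0$ by induction. Lagrange inversion then yields $[\zeta^{-j}]P^\ell=(\ell/j)[X^\ell]\zeta^j>0$ whenever $1\leq j\leq\ell$ and $\ell-j$ is even.

Comparing coefficients in $(P^\ell)'=\ell P^{\ell-1}P'$, and summing, one finds
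\begin{gather}
e_k=q_k-(1+y)q_{k+1}+yq_{k+2}\ ,\qquad G(1)=L(e_0-ye_1/3)\ ,\nonumber\\
E(1)=q_0-yq_1\ ,\qquad E(y)=y(q_0-q_1)\ . \label{ids}
\end{gather}
Thus $q_0$ is positive as well. Writing divided differences with square brackets, $E[1,y]=q_0$.

Suppose that $\Psi'$ has positive zeros $z_1$ and $z_1/\sqrt y$, and set $\zeta=z/z_1$. Then (\ref{II}) gives
\begin{equation}
\Psi=hP_y(\zeta)\ ,\qquad c\Phi=h\left(\xi\zeta+\zeta^{-1}-\Lambda[P^{2L-1}]_-\right),
\end{equation}
where $h=f/z_1$, $\xi=cz_1/h$ and $\Lambda=s^2L\Gamma h^{2L-2}$. The coefficient of $\zeta$ in (\ref{II}) is
\begin{equation}
\frac{s^2t}{h^2}=J\equiv1+y-\xi-y\Lambda e_0-\rho\ ,\qquad \rho\equiv\Lambda(e_0-ye_1/3)\ , \label{J}
\end{equation}
where $\Res P^{2L-1}dP=0$ has been used. The coefficient of $\zeta^3$ in (\ref{I}) is $g=c^4y/(3s^2h^2\xi^3)$, and that of $\zeta$ is
\begin{equation}
\xi^2/c^2=(1+y)\xi+y(1-\Lambda e_0)\ . \label{con}
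\end{equation}
Eliminating $h$,
\begin{equation}
t=\frac{yJ}{y_0^2\,\xi^3}\ ,\qquad
\Gamma=\frac{\Lambda}{Ls^{2L}}\left(\frac{y_0^2\,\xi^3}{y}\right)^{L-1}. \label{tG}
\end{equation}
Conversely, positive $y,\xi,\Lambda,J$ obeying (\ref{con}) define a solution with these couplings.

In the variable $x=\zeta^{-2}$ the zeros of $\Psi'$ are $x=1$ and $x=y$, while
\begin{equation}
-\frac ch\frac{d\Phi}{d\zeta}=M(x)\equiv x-\xi-\Lambda E(x)\ .
\end{equation}
Exchanging the roles of the two zeros replaces $y$ by $1/y$ and $M(x)$ by $M(xy)/y$. It leaves $M[1,y]$ unchanged.

\medskip\noindent{\bf The Dominant Singularity}\\
Fix $\Gamma$ and follow the series solution as $t$ increases, taking $z_1$ to be the smaller zero. As $t\to0$ one has $(y,\Lambda,\xi)\to(0,0,c^2)$. For small $t$, therefore,
\begin{equation}
0<y<1\ ,\qquad M(y)<0<M(1)\ . \label{inter}
\end{equation}
These inequalities persist for all $t<t_c$. By (a) neither $M(1)$ nor $M(y)$ can vanish, and the two zeros cannot merge, since $y\to1$ would force $M(1)=0$.

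Now $M(1)\geq0$ implies $1-\Lambda e_0\geq\xi$. By (\ref{J}) and (\ref{con}) it follows that $J\geq y\xi$ and $c^2\leq\xi\leq1$. Also $\Lambda\leq1/e_{L-1}=1/(2L-1)$. So $t_c$ is finite by (\ref{tG}), and $(y,\xi,\Lambda)$ converges along some sequence $t\uparrow t_c$. By (\ref{tG}) the limit has $y,\Lambda>0$, so it is again a solution.

If (\ref{inter}) held in the limit, (b) would continue $f$ analytically through $t_c$. This contradicts Pringsheim's theorem, by which a series with non-negative coefficients is singular at its radius of convergence. Hence $M(1)$ or $M(y)$ vanishes in the limit, and $M[1,y]\geq0$ there. Exchanging the zeros if necessary, the couplings $(t_c,\Gamma)$ come from a solution with $y>0$ and
\begin{equation}
\xi+\Lambda E(1)=1\ ,\qquad K(y)\geq0\ ,\qquad\hbox{where}\quad K(x)=\frac{M(x)}{x-1}\ . \label{sing}
\end{equation}

With $\hat e=e_0/E(1)\in(0,1)$, the first of these conditions turns (\ref{con}) into
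\begin{equation}
\frac1{c^2}=\frac{1+y+y\hat e}{\xi}+\frac{y(1-\hat e)}{\xi^2}\ . \label{quad}
\end{equation}
This has a unique positive root $\xi(y,c)$, which is analytic with $\partial_c\xi>0$. The requirement $\Lambda>0$, or $\xi<1$, is $y<y_0$.

By (\ref{ids}),
\[
K(y)=1-\Lambda q_0=\frac{q_0}{E(1)}\Big(\xi-\frac{yq_1}{q_0}\Big).
\]
So $K(y)$ is a positive analytic multiple of $c-C(y)$, where $C(y)>0$ is the value of $c$ at which $\xi=yq_1/q_0$. From (\ref{con}) and (\ref{ids}),
\begin{equation}
C(y)^{-2}=\frac{q_0\,[\,2(1+y)q_1-yq_2\,]}{y\,q_1^2}\ . \label{C}
\end{equation}
Call $y$ admissible if $0<y<y_0$ and $C(y)\leq c$. It has been shown that every $\Gamma>0$, with its $t_c$, arises from an admissible $y$.

To find the shape of $C$, let $\sigma=y^{1/2}+y^{-1/2}$ and $Q_k(\sigma)=[X^k](1+\sigma X-X^2/3)^{2L-2}$. Then $q_k=(2L-1)y^{(L-1-k)/2}Q_{L-1-k}$, so $Q_0,\ldots,Q_{L-1}$ are positive. The ratios $R_k=Q_k/Q_{k-1}$, with $1/R_0=0$, satisfy
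\[
C^{-2}=R_{L-1}\Big(2\sigma-\frac1{R_{L-2}}\Big),\qquad
(k+1)R_{k+1}=(2L-2-k)\sigma-\frac{4L-3-k}{3R_k}\ .
\]
The recursion comes from differentiating the generating function of the $Q_k$. By induction $dR_k/d\sigma>0$ for $1\leq k\leq L-1$, and hence $dC/d\sigma<0$. Thus $C(y)=C(1/y)$ rises from zero to a single non-degenerate maximum at $y=1$. The maximum is the number $c_L$ of eq.\ (\ref{cL}).

Where $C(y)=c$ one has $\Lambda=1/q_0>0$ and so $y<y_0$. In particular $c_L<c_\Theta$. The admissible set is therefore $(0,y_0)$ if $c\geq c_L$. If $c<c_L$ it is $(0,y_-]\cup[y_+,y_0)$, where $C(y_\pm)=c$ and $y_+y_-=1$.

\medskip\noindent{\bf The Phase Diagram}\\
Let a dot denote $d/dy$ along the curve $M(1)=0$ at fixed $c$. The right side of (\ref{var}) is $\dot t+\dot\Gamma h^{2L}G(x)$, and the left side vanishes at $x=1$. Hence
\begin{equation}
\dot t=-\dot\Gamma\,h^{2L}G(1)\ ,\qquad \frac{\Gamma h^{2L}G(1)}{t}=\frac\rho J\ . \label{tdot}
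\end{equation}
The Appendix shows that, for admissible $y$,
\begin{equation}
\dot\Gamma=-\,\Omega\;K(y)\left[\,yK(y)+\theta\,(1-y)^2\,\right], \label{Gdot}
\end{equation}
where $\Omega$ and $\theta$ are positive and analytic in $(y,c)$.

So $\Gamma$ decreases strictly on each admissible interval. By (\ref{tG}) it tends to infinity as $y\to0$ and to zero as $y\to y_0$. At $y_-$ both $M(1)$ and $M(y_-)$ vanish. Exchanging the zeros then gives the point $y_+$ of the same curve, so $t$ and $\Gamma$ take equal values at $y_-$ and $y_+$. Apart from this pair, each $\Gamma>0$ arises from exactly one admissible $y$. Every admissible $y$ therefore gives the true radius of convergence.

This proves the main result. {\em For every $L\geq2$ and $0<c<1$ the equation of state is
\begin{equation}
\Pi=\log\frac{y_0^2\,\xi^3}{yJ}\ ,\qquad \varphi=\frac{(L-1)\rho}{J}\ , \label{eos}
\end{equation}
where $y$ runs over the admissible set, $\xi$ is the positive root of (\ref{quad}), $\Lambda=(1-\xi)/E(1)$, and $J,\rho,\Gamma$ are given by (\ref{J}) and (\ref{tG}). The pressure is analytic in $\Gamma>0$, except at $\Gamma(y_\pm)$ when $c<c_L$ and at $\Gamma(1)$ when $c=c_L$.}

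The transition for $c<c_L$ is of first order. The function $h^{2L}G=-\frac12z\,d[\Psi^{2L}]_-/dz$ does not depend on which zero is called $z_1$. By (\ref{tdot}) the two coexisting concentrations are obtained by evaluating it at the two zeros. With all coefficients taken at $y_-$,
\begin{equation}
\varphi(y_-)-\varphi(y_+)=\frac{(L-1)\Lambda}{LJ}\,\big[\,G(1)-G(y_-)\,\big]>0\ . \label{jump}
\end{equation}

Dividing (\ref{jump}) by $1-y_-$ and letting $c\uparrow c_L$ shows that $\partial_y\varphi\neq0$ at the critical point $y=1$, $c=c_L$. Let $\varphi_L$ and $\Gamma_L$ be the values there. Nearby, $K(y)$ is a positive multiple of $c-c_L+C_2(y-1)^2+O((y-1)^3)$ with $C_2>0$. Equation (\ref{Gdot}) then gives, to leading order,
\begin{align}
\varphi(y_-)-\varphi(y_+)&\propto(c_L-c)^{1/2} && (c\uparrow c_L),\nonumber\\
\partial\varphi/\partial\Gamma&\propto(c-c_L)^{-2} && (c\downarrow c_L,\ \varphi=\varphi_L),\\
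\Gamma-\Gamma_L&\propto(\varphi-\varphi_L)^5 && (c=c_L).\nonumber
\end{align}
The second line uses $y-1=O(c-c_L)$ on $\varphi=\varphi_L$. Thus $\beta=1/2$, $\gamma=2$ and $\delta=5$ for every $L$, as in the Ising model on a dynamical lattice. For $L=2,3,4$ eq.\ (\ref{cL}) gives
\[
c_L^2=\frac1{16}\ ,\quad\frac{48}{527}\ ,\quad\frac{841}{7700}\ .
\]
The values $c_2=1/4$ and $\varphi_2=1/2$ reproduce the known Ising critical point \cite{bk}.

\section{Long Chains.}

Define
\begin{equation}
\cA(w)=-\frac{\Ai'(w^2)}{\Ai(w^2)}\ ,\qquad \kappa=\cA(0)=0.729\ldots
\end{equation}
The inequality $K_{2/3}>K_{1/3}$ between Bessel functions gives $\cA>|w|$. Since $\cA'=2w(\cA^2-w^2)$, the function $\cA$ increases with $|w|$.

Let $c$ be as in (\ref{tau}) and put $y=1-4w\e$. The contour used for (\ref{window}), now with $u=0$, applies to $[\zeta^{-j}]P_y^\ell$ for fixed $j$ and $\ell=2L+O(1)$ of the same parity. Raising $j$ by two inserts ${\rm e}^{-2\e k}$, and the mean of $k$ with weight ${\rm e}^{k^3/3+wk^2}$ is $\cA(w)-w$. So, locally uniformly in $w$,
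\begin{equation}
\frac{q_1}{q_0}\ ,\ \ \frac{q_2}{q_1}\ ,\ \ \frac{e_1}{3e_0}\ =\ 1-2\e\,(\cA(w)-w)+o(\e)\ . \label{ratios}
\end{equation}
Equation (\ref{C}) becomes
\begin{equation}
C(y)^{-2}=3+8\e\cA(w)+o(\e)\ . \label{Cscal}
\end{equation}

Expanding $P\cdot P^{2L-2}$ gives $(2L-1)e_0=q_0+(1+y)q_1-yq_2/3$. With (\ref{ids}) this yields
\begin{equation}
(3L-1)\,e_0=2q_0+(1+y)q_1\ . \label{e0}
\end{equation}
Hence $e_0\sim4\e^3q_0$, while $E(1)\sim2\e(w+\cA)q_0$. Put $d=1-\xi$, $l=\Lambda e_0=\hat e\,d$ and $\omega=w-\tau>0$. Equation (\ref{con}) reads $2y_0\xi^2=y(1-l)+\xi(y+d)$, so $d\sim(y_0-y)/2$. Therefore
\begin{equation}
d\sim2\e\omega\ ,\qquad l\sim\frac{4\e^3\omega}{w+\cA}\ ,\qquad \rho\sim8\e^4\omega\ ,\qquad J\to1\ ,\qquad \varphi\sim\frac83\,\e\,\omega\ . \label{scal}
\end{equation}

By (\ref{Cscal}) the coexistence curve converges to
\begin{equation}
\tau=-\cA(w)\ ,\qquad \omega=\cA(w)\pm w\qquad(w\geq0)\ .
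\end{equation}
At $w=0$ this gives the law which replaces that of Flory and Huggins,
\begin{equation}
1-\frac{c_L}{c_\Theta}\sim\frac{4\kappa}{3}\,(3L)^{-1/3}\ ,\qquad \varphi_L\sim\frac{8\kappa}{3}\,(3L)^{-1/3}\ . \label{shultz}
\end{equation}

For the pressure, write (\ref{tG}) as $t=4\xi yJ/(2y_0\xi^2)^2$ with $J=y(1-l)+d-\rho$, and insert the form of (\ref{con}) just used. The result is the exact identity
\[
1-{\rm e}^{-\Pi}=\frac{[\,d(\xi-y)+yl\,]^2+4\xi y(\rho-dl)}{4y_0^2\,\xi^4}\ .
\]
Substituting (\ref{scal}) gives the scaling equation of state. For fixed $\tau$ and $\omega=3\varphi/(8\e)$ in the one-phase region $\tau+\cA(\tau+\omega)>0$,
\begin{equation}
\frac{L\,\Pi}{\varphi}\ \longrightarrow\ 1-\frac{\omega}{\tau+\omega+\cA(\tau+\omega)}+\frac{\omega(\omega+2\tau)^2}{2}\ . \label{airyeos}
\end{equation}
This passes from van 't Hoff's law at small $\omega$ to the semi-dilute law $\Pi\simeq4(3\varphi/8)^4$, independent of $L$, at large $\omega$.

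Finally let $L\to\infty$ at fixed $c<c_\Theta$. For $y<1$ the saddle is at $\zeta=1$, so the ratios in (\ref{ratios}) tend to one, locally uniformly in $y$. Then $C^{-2}\to1+2/y$ and $y_-\to1/y_0$. At coexistence $\Lambda=1/q_0$ and $\xi=yq_1/q_0$, so $J\to1$, and (\ref{eos}) and (\ref{e0}) give
\begin{equation}
\varphi(y_-)\ \longrightarrow\ \frac{(1-3c^2)(3-c^2)}{3(1-c^2)^2}=\frac1{1+\bar\lambda}\ .
\end{equation}
The concentrated phase thus has the same composition as the isolated globule of eq.\ (\ref{low}), which was calculated independently.

\section{Scaling Operators.}

This section uses the scaling hypotheses of refs.\ \cite{dk,dalley} and the KPZ relation \cite{kpz}. Its statements about the regular lattice are predictions.

A watermelon network with $S$ legs is made by sewing together $S$ discs, each with amplitude $Z_1$. Summing over leg lengths, all of order $L$, gives the power $L^{S(1+a)}$. If the area scales as $L^{\nu D}$, the dimensions $\Delta_S$ of the star operators and the string susceptibility are fixed by
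\[
2\Delta_S-\gamma_{str}=-\frac{S(1+a)}{\nu D}\ ,\qquad \Delta_2=1-\frac1{\nu D}\ .
\]
The dimension in the plane is $x_S=2\Delta_S(\Delta_S-\gamma_{str})/(1-\gamma_{str})$. The values of $a$ and $\nu D$ derived in section 4 give
\[
\begin{array}{c|ccccc}
 & a & \nu D & \gamma_{str} & \Delta_S & x_S\\ \hline
c>c_\Theta & -5/2 & 2 & -1/2 & (3S-2)/8 & (9S^2-4)/48\\
c=c_\Theta & -5/3 & 4/3 & -1/2 & (S-1)/4 & (S^2-1)/12\\
c<c_\Theta & -3/2 & 1 & -1 & (S-2)/4 & (S^2-4)/16
\end{array}
\]
The three rows are the dilute polymer, the Duplantier--Saleur $\Theta$-point and the dense polymer \cite{ds}. Dense behaviour holds throughout the low-temperature phase, and the ultra-compact phase proposed in ref.\ \cite{dalley} does not appear.

There is an independent check. At the $\Theta$-point the temperature couples to the four-leg operator, so the crossover exponent should be $(1-\Delta_4)/(1-\Delta_2)=1/3$. This is the exponent found in (\ref{window}) and (\ref{shultz}). Its counterpart in the plane is $(2-x_4)/(2-x_2)=3/7$.

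\section{Conclusions}

The polymer model has been solved on the dynamical lattice at all concentrations, temperatures and chain lengths $L\geq2$. Each $L$ has one demixing line, ending at the critical point (\ref{cL}). These points accumulate at $c=1/\sqrt3$, where a single chain collapses, and the surrounding region is described by (\ref{window}) and (\ref{airyeos}). The exponents indicate that multiple occupation of links, in the form allowed by the matrix integral, does not change the universality class of the collapse.

The physical singularity was identified from the inequalities (\ref{inter}) and the positivity of the series, without any symmetry between polymer and solvent. The same method may apply to mixtures of chain lengths, where one could ask how the lengths divide between the two phases.

\bigskip
\begin{center}APPENDIX\end{center}

To derive (\ref{Gdot}), take $\delta=d/dy$ at fixed $\zeta$ in (\ref{var}). On the curve $M(1)=0$,
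\[
\frac{d\Psi}{d\zeta}=-\frac{h(x-1)(x-y)}{x}\ ,\qquad c\,\frac{d\Phi}{d\zeta}=-h(x-1)K(x)\ .
\]
Using (\ref{tdot}) and cancelling a factor $x-1$ gives, for $x>0$,
\begin{equation}
U(x)\,v(x)-c\,(x-y)\,\dot\Phi(x)=\eta\,B(x)\ , \label{A1}
\end{equation}
where
\[
U=xK(x)\ ,\qquad v=\dot\Psi\ ,\qquad B=x^{3/2}\,G[1,x]\ ,\qquad \eta=s^2h^{2L-1}\dot\Gamma\ .
\]
Since $K=1-\Lambda\sum_ke_k(1+x+\cdots+x^k)$, the quantity $\theta=-U[1,1,y]$ is at least $\Lambda e_1>0$.

Both $\Phi$ and $\Psi$ are stationary at $x=1$ for every $y$, so $\dot\Phi$ and $v$ are stationary there too. In particular $v(y)=v(1)+(1-y)^2v[1,1,y]$. The value of (\ref{A1}) at $x=y$ and its divided difference at $(1,1,y)$ are therefore
\begin{equation}
U(y)\,v(y)=\eta B(y)\ ,\qquad H\,v[1,1,y]-\theta\,v(y)=\eta\,B[1,1,y]\ , \label{A2}
\end{equation}
with $H=yK(y)+\theta(1-y)^2$.

The numbers $v(1)$ and $v(y)$ are the derivatives along the curve of the critical values $h\chi_1$ and $h\chi_2$. By (\ref{chi}),
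\[
\frac{\chi_1}{\chi_2}=1-\alpha(1-y)^2,\quad
\alpha=\frac{1-\sqrt y}{(1+\sqrt y)^2(1+3y)}\ ,\quad
\frac{d}{dy}\frac{\chi_1}{\chi_2}=\frac{3(1-y)^2}{2\sqrt y\,(1+3y)^2}\ .
\]
It follows that
\[
v[1,1,y]=\alpha\,v(y)-\frac{h}{y(1+3y)}\ ,
\]
including at $y=1$ by continuity. Insert this in the second equation of (\ref{A2}), multiply by $U(y)$, and use the first:
\begin{equation}
\eta\left\{\theta\,B(y)\frac{\chi_1}{\chi_2}+yK(y)\big(B[1,1,y]-\alpha B(y)\big)\right\}=-\frac{h\,K(y)\,H}{1+3y}\ . \label{A3}
\end{equation}

It remains to show that the braces are positive when $K(y)\geq0$, and for this it is enough that $B[1,1,y]>\alpha B(y)$. Now $B$ is a positive combination of powers $x^j$ with $j\geq3/2$. The second divided difference of $x^j$ is $\frac12j(j-1)x_0^{j-2}$ for some $x_0$ between $y$ and $1$. If $y\geq1$ this is positive while $\alpha\leq0$. If $y<1$ it is at least $\frac38y^{j-1}$, whereas $\alpha y^j\leq y^j/(1+3y)\leq\frac14y^{j-1}$. So (\ref{A3}) is (\ref{Gdot}) with $\Omega$ positive and analytic.

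\end{document}
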